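\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}

\title{The isoperimetric constant of the random graph process:\\
an exact formula and the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric constant $i(G)$ of an $n$-vertex graph is the least
value of $|\partial S|/|S|$ over sets $S$ with $1\le |S|\le n/2$. It is at
most the minimum degree $\delta(G)$, and at most the ratio $b(G)$ attained
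by a minimum bisection. Benjamini, Haber, Krivelevich and Lubetzky proved
that $i=\delta$ in the random graph process while $\delta=o(\log n)$, and
asked how this equality ends. We prove that, with high probability,
$i=\min\{\delta,b\}$ at every step of the process. The passage from
$\delta$ to $b$ occupies a window of $\Theta(n)$ steps near
$n\log n/(1-\log 2)$. We locate this window explicitly, find the scaling
limit of $i$ inside it, and compute the asymptotic law of the last time at
which $i=\delta$. For this purpose we show that the minimum bisection of
$\mathcal{G}(n,d/n)$ has $n(d/4-P_*\sqrt d/2+o(1))$ edges when
$1\ll d\le\log^2n$, where $P_*$ is the Parisi constant. The error term
obtained by Dembo, Montanari and Sen in place of $o(1)$ was $O(d^{1/3})$.
\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$ on $n$ vertices and a set $S\subset V$, write
$\partial S$ for the set of edges joining $S$ to $V\setminus S$, and
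$e(S)$ for the number of edges inside $S$. The isoperimetric constant of
$G$ and its bisection ratio are, respectively,
$$ i(G)=\min_{1\le |S|\le n/2}\frac{|\partial S|}{|S|}~,\qquad
   b(G)=\min_{|S|=\lfloor n/2\rfloor}\frac{|\partial S|}{|S|}~. $$
The smallest and the largest admissible sets give
$i(G)\le\min\{\delta(G),b(G)\}$, where $\delta(G)$ is the minimum degree.

We study these parameters in the random graph process $\Gt(t)$,
$0\le t\le\binom n2$, which inserts the edges of $K_n$ one at a time in a
uniformly random order, and in the binomial random graph
$\mathcal{G}(n,p)$. An event holds \emph{with high probability} if its
probability tends to $1$ as $n\to\infty$.

Benjamini, Haber, Krivelevich and Lubetzky \cite{BHKL} proved that, with
high probability, $i(\Gt(t))=\delta(\Gt(t))$ throughout the period in which
the minimum degree is $o(\log n)$. They also observed that the equality
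fails in $\mathcal{G}(n,C\log n/n)$ when $C$ exceeds
$$ C_*=\frac{2}{1-\log 2}\approx 6.52~. $$
They suggested that it persists up to this point, so that $i$ is always
governed either by the minimum degree or by bisections, and they asked for
a finer description of the transition. The constant $C_*$ marks the point
at which the minimum degree reaches half of the average degree. Transitions
at this point have since been established for spanning tree packing by Gao,
P\'erez-Gim\'enez and Sato \cite{GPS}, and for rigidity by Peled and Peleg
\cite{PP}. The equality $i=\delta$ was recently proved for random split
graphs in \cite{Abiad}. We know of no earlier extension of its range in the
random graph process.

In Section \ref{sec-formula} we confirm the suggestion of \cite{BHKL}, as
an exact identity which holds at all times simultaneously.

\begin{theorem}\label{thm-formula}
With high probability, the random graph process satisfies
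$$ i(\Gt(t))=\min\{\delta(\Gt(t)),\,b(\Gt(t))\}
   \qquad\text{for all }0\le t\le\tbinom n2~. $$
Moreover, with high probability, at every time with $\delta(\Gt(t))\ge1$,
each set attaining $i(\Gt(t))$ either has exactly $\lfloor n/2\rfloor$
vertices or is an independent set of vertices of minimum degree.
\end{theorem}

To find where the minimum switches, one must compare $b$ with the integer
$\delta$, and hence know $b$ up to an additive $o(1)$. Let
$P_*\approx0.7632$ be the ground state energy of the
Sherrington--Kirkpatrick (SK) model, defined in Section \ref{sec-bisection},
and put
$$ \phi(d)=\frac d2-P_*\sqrt d~. $$
Dembo, Montanari and Sen \cite{DMS} proved that
$b(\mathcal{G}(n,d/n))=\phi(d)+o(\sqrt d)$ with high probability, when first
$n$ and then $d$ tend to infinity. Their proof bounds the error by
$O(d^{1/3})$. In Section \ref{sec-bisection} we show that the error tends
to zero.

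\begin{theorem}\label{thm-bisection}
Uniformly for $1\le d\le\log^2n$, the graph $G\sim\mathcal{G}(n,d/n)$
satisfies
$$ \E\, b(G)=\phi(d)+O(d^{-1/20})\qquad\text{and}\qquad \Var b(G)=O(d/n)~. $$
\end{theorem}

In Section \ref{sec-window} we combine the two theorems to describe the
transition. It takes place at the average degree
\begin{equation}\label{eq-dstar}
\begin{split}
d_*={}&C_*\log n-C_*^{3/2}P_*(\log2)\sqrt{\log n}
      -\frac{C_*}{2}\log(\pi C_*\log n)\\
    &+C_*P_*^2\Big(\frac{C_*(\log2)^2}{2}-1\Big)~.
\end{split}
\end{equation}
Let $T_-$ be the first time at which $i(\Gt(t))<\delta(\Gt(t))$, and let
$T_+$ be the last time at which $i(\Gt(t))=\delta(\Gt(t))$. Denote by
$\zeta\approx0.2032$ the root in $(0,1)$ of $\zeta=\mathrm{e}^{2(\zeta-1)}$.

\begin{theorem}\label{thm-window}
Fix $x\in\mathbb{R}$, let $t_x=\lfloor n(d_*+x)/2\rfloor$, and let
$\vartheta=\vartheta(n,x)$ be the fractional part of $\phi(d_*+x)$.
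\begin{enumerate}
\item[(i)] Both $2T_-/n-d_*$ and $2T_+/n-d_*$ are bounded in probability.
\item[(ii)] Let $G$ be either $\Gt(t_x)$ or $\mathcal{G}(n,(d_*+x)/n)$.
Along any sequence of $n$ for which $\vartheta$ stays bounded away from $0$
and $1$,
$$ \Pr[i(G)=\delta(G)]
   =1-\exp\big(-2^{1-\vartheta}\mathrm{e}^{-x/C_*}\big)+o(1)~. $$
\item[(iii)] With no restriction on $\vartheta$,
$$ \Pr[T_+\le t_x]=\exp\left(-\Big(2^{1-\vartheta}
   +\frac{(2\zeta)^{1-\vartheta}}{1-2\zeta}\Big)\mathrm{e}^{-x/C_*}\right)+o(1)~. $$
\item[(iv)] For each fixed $k$, the probability that the equality
$i=\delta$ is lost and then regained at least $k$ times is bounded away from
$0$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus the range $\delta=o(\log n)$ of \cite{BHKL} extends to
$\delta\le\phi(d_*)-\omega(n)$ for any $\omega(n)\to\infty$, and not to
$\phi(d_*)+\omega(n)$; here $\phi(d_*)\sim\log n/(1-\log2)$. Parts
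(ii)--(iv) come from a scaling limit for the whole trajectory of $i$ in the
window, which is Proposition \ref{prop-limit}.

The proof of Theorem \ref{thm-formula} is elementary. The other two theorems
use results on the SK model, which are stated in Section
\ref{sec-bisection}. One of them, the rate of convergence in
\eqref{eq-rate}, is from a recent preprint of Aronow and Lopatto \cite{AL}.

Logarithms are natural, and $n$ is assumed to be large. We assign
independent uniform labels in $[0,1]$ to the edges of $K_n$, and for
$0\le d\le n$ let $G_d$ consist of the edges with label at most $d/n$. Then
$G_d\sim\mathcal{G}(n,d/n)$, and as $d$ increases $G_d$ runs through the
random graph process.

\section{The behavior of $i(G)$ along the entire process}\label{sec-formula}

\subsection{Proof of Theorem \ref{thm-formula}}

We start with a standard estimate. Let $N(d,k)$ be the expected number of
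vertices of degree at most $k$ in $G_d$, let $p=d/n$, and let
$\mathcal{B}(m,p)$ denote a binomial variable. Two given vertices both have
degree at most $k$ with probability at most
$$\Pr[\mathcal{B}(n-2,p)\le k]^2\le(1-p)^{-2}\Pr[\mathcal{B}(n-1,p)\le k]^2~.$$
Hence, for $d=o(n)$, Chebyshev's inequality gives
\begin{equation}\label{eq-second}
\Pr[\delta(G_d)>k]\le\frac1{N(d,k)}+\frac{3d}{n}~.
\end{equation}
In particular, with high probability $\delta(G_d)=i(G_d)=0$ for all
$d\le0.9\log n$, and only larger $d$ need to be considered.

The first lemma estimates all cuts at all such times.

\begin{lemma}\label{lem-cuts}
With high probability, for all $0.9\log n\le d\le n$ and all sets $S$ of size
$1\le k\le n/2$, the graph $G_d$ satisfies
$$ \left|\frac{|\partial S|}{k}-d\Big(1-\frac kn\Big)\right|
   \le11\sqrt{d\log(\mathrm{e}n/k)}~,\qquad
   e(V\setminus S)\le\frac{d(n-k)^2}{2n}+11n\sqrt d~. $$
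\end{lemma}

\begin{proof}
Both $|\partial S|$ and $e(V\setminus S)$ are nondecreasing in $d$, so it
suffices to treat integers $d\in[0.8\log n,n]$, with $10$ in place of $11$.
A binomial variable $X$ satisfies
$\Pr[|X-\E X|\ge y]\le2\exp(-y^2/(2\E X+y))$.

Put $\ell=\log(\mathrm{e}n/k)\le2d$. For $X=|\partial S|$ and
$y=10k\sqrt{d\ell}$ we have $\E X\le kd$ and $y\le15kd$, so the probability
is at most $2\mathrm{e}^{-5k\ell}$. There are at most $\mathrm{e}^{k\ell}$
sets of size $k$, and $k\ell\ge\log n$. The sum over $S$ and $d$ is therefore
$O(n^{-2})$. For $X=e(V\setminus S)$ and $y=10n\sqrt d$ the probability is at
most $2\mathrm{e}^{-5n}$, and there are at most $n2^n$ choices of $S$ and $d$.
\end{proof}

This estimate is too rough to compare small sets with single vertices. The
next lemma does so, and we prove it in Section \ref{sec-small}.

\begin{lemma}\label{lem-small}
Fix $K\ge1$ and $0<\eta<1$. With high probability, for all
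$0.9\log n\le d\le K\log n$, every set $S$ with $2\le|S|\le n^{1-\eta}$ that
induces a connected subgraph of $G_d$ satisfies
$|\partial S|>\delta(G_d)|S|$.
\end{lemma}

Assume the conclusions of both lemmas, with $K=6000$ and $\eta=10^{-4}$. Let
$d\ge0.9\log n$, and suppose that $S$ attains $i(G_d)$ and has size
$k<\lfloor n/2\rfloor$.

Suppose first that $k\ge n/3$. By Lemma \ref{lem-cuts}, the average of
$|\partial(S\cup\{v\})|-|\partial S|$ over $v\notin S$ is
$$ \frac{2e(V\setminus S)-|\partial S|}{n-k}
   \le d\Big(1-\frac{2k}n\Big)+O(\sqrt d)\le\frac d3+O(\sqrt d)~, $$
whereas $|\partial S|/k\ge d/2-O(\sqrt d)$. Adding a suitable vertex to $S$
thus gives an admissible set with a strictly smaller ratio, a contradiction.

Hence $k<n/3$. Applying Lemma \ref{lem-cuts} to $S$ and to a bisection, we get
$$ \frac{2d}3-11\sqrt{d\log(\mathrm{e}n/k)}\le\frac{|\partial S|}{k}
   \le b(G_d)\le\frac d2+O(\sqrt d)~, $$
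and so $\log(\mathrm{e}n/k)\ge d/77^2$. This forces both $d\le K\log n$ and
$k\le n^{1-\eta}$. Now $\partial S$ is the disjoint union of the boundaries
of the components of $G_d[S]$, and $|\partial S|\le\delta(G_d)k$. By Lemma
\ref{lem-small}, every component is a single vertex of degree $\delta(G_d)$.
In particular $i(G_d)=\delta(G_d)$, and both assertions of the theorem
follow. \qed

\medskip
For $d>K\log n$ the argument shows that no single vertex attains $i(G_d)$. We
record this for later use: with high probability,
\begin{equation}\label{eq-late}
i(G_d)<\delta(G_d)\qquad\text{for all }d>6000\log n~.
\end{equation}

\subsection{Proof of Lemma \ref{lem-small}}\label{sec-small}

We follow the plan of \cite{BHKL}: small sets are sparse, and vertices of low
degree are far apart. Here a degree counts as low only if it is within a
constant of the current minimum. Put $D=\lceil2/\eta\rceil$.

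\begin{definition}
A vertex of $G_d$ is \emph{low} if its degree is at most $\delta(G_d)+4D$.
\end{definition}

\begin{claim}\label{cl-low}
With high probability, for all $0.9\log n\le d\le K\log n$, no two low
vertices of $G_d$ are adjacent or have a common neighbor.
\end{claim}

\begin{proof}
For each integer $j\in[0.9\log n-1,K\log n+1]$, let $k_j$ be the least
$k\ge0$ with $N(j,k)\ge n^{0.1}$. By \eqref{eq-second}, with high probability
$\delta(G_j)\le k_j$ for all these $j$. On this event, a vertex which is low
in $G_d$ for some $d\in[j,j+1]$ has degree at most $k_{j+1}+4D$ in $G_j$.

For every $k\ge0$ we have
$$ N(j,k+1)\le3jN(j,k)~,\qquad N(j,k)\le3N(j+1,k)~. $$
The first inequality holds because each point probability of
$\mathcal{B}(n-1,j/n)$ is at most $2j$ times the preceding one. The second
holds because, given $G_j$, a vertex gains no edge in $G_{j+1}$ with
probability at least $1/3$. If $k_{j+1}\ge1$ then
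$N(j,k_{j+1}-1)\le3n^{0.1}$, and in any case $N(j,0)\le3n^{0.1}$. It follows
that $N(j,k_{j+1}+4D)\le n^{0.1+o(1)}$.

Count the paths of length $1$ or $2$ in $G_{j+1}$ whose two ends have degree
at most $k_{j+1}+4D$ in $G_j$. The edges of the path, and the edges from each
end to the vertices outside the path, form three independent families. With
$p=(j+1)/n$, the expected number of such paths is therefore at most
$$ (n^2p+n^3p^2)\big(n^{-0.9+o(1)}\big)^2=n^{-0.8+o(1)}~. $$
Summing over the $O(\log n)$ values of $j$ proves the claim.
\end{proof}

Next let $p=K\log n/n$. The probability that some set of $k\le n^{1-\eta}$
vertices spans at least $Dk$ edges of $G_{K\log n}$ is at most
$$ \sum_{1\le k\le n^{1-\eta}}n^k\binom{\binom k2}{Dk}p^{Dk}
   \le\sum_{1\le k\le n^{1-\eta}}\big(n(kp)^D\big)^k
   \le\sum_{k\ge1}\big(n^{-1+o(1)}\big)^k=o(1)~. $$
We may thus assume that $e(S)<D|S|$ for all the sets and times in the lemma,
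and that the conclusion of Claim \ref{cl-low} holds. If $G_d[S]$ is connected
and $|S|\ge2$, each low vertex of $S$ has a neighbor in $S$. These neighbors
are distinct and are not low, so at least half of the vertices of $S$ are not
low. Consequently
$$ |\partial S|=\sum_{v\in S}\deg(v)-2e(S)
   >\delta(G_d)|S|+4D\frac{|S|}2-2D|S|=\delta(G_d)|S|~, $$
as required. \qed

\section{The behavior of $b(G)$ when $d\le\log^2n$}\label{sec-bisection}

\subsection{Proof of Theorem \ref{thm-bisection}}

Given real weights $J=(J_{ij})_{i<j}$ on the edges of $K_n$, define
$$ H(\sigma)=H_J(\sigma)=\frac1n\sum_{i<j}J_{ij}\sigma_i\sigma_j~,
   \qquad\sigma\in\{\pm1\}^n~. $$
In the SK model the weights are independent $\mathcal{N}(0,1/n)$ variables.
For this model put
$$ P_n=\E\max_\sigma H(\sigma)~,\qquad
   F_n(\beta)=\frac1n\E\log\sum_\sigma\mathrm{e}^{\beta nH(\sigma)}~. $$
By the superadditivity theorem of Guerra and Toninelli \cite{GT},
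$F(\beta)=\lim_nF_n(\beta)$ exists and $F_n(\beta)\le F(\beta)$. It follows
that $P_*=\lim_nP_n=\lim_{\beta\to\infty}F(\beta)/\beta$ exists and that
$P_n\le P_*$. The usual bound on a Gaussian maximum gives
$P_*\le\sqrt{\log2}<1$. Aronow and Lopatto \cite[Theorem 1.2]{AL} proved that
\begin{equation}\label{eq-rate}
P_*-P_n=O(n^{-1/2})~.
\end{equation}
We also need an improvement of the trivial bound
$F(\beta)/\beta-P_*\le(\log2)/\beta$. Its proof is given in Section
\ref{sec-entropy}.

\begin{proposition}\label{prop-entropy}
For $\beta\ge2$ we have $F(\beta)/\beta\le P_*+O(\beta^{-5/2}\log^2\beta)$.
\end{proposition}

All implied constants in this section are absolute. Changing one edge changes
the size of a minimum bisection by at most $1$. By the Efron--Stein
inequality this size has variance at most $nd/2$, which gives
$\Var b(G)=O(d/n)$. For the mean we may assume that $d$, and hence $n$, is
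large. Since $d\le\log^2n$, every fixed negative power of $n$ is $O(1/d)$.

Let $p=d/n$ and $\xi_e=(\mathbf{1}_{e\in G}-p)/\sqrt{d(1-p)}$. Then
\begin{equation}\label{eq-xi}
\E\xi_e=0~,\qquad\E\xi_e^2=1/n~,\qquad|\xi_e|\le d^{-1/2}~.
\end{equation}
Let $\Omega\subset\{\pm1\}^n$ consist of the vectors with exactly
$\lfloor n/2\rfloor$ positive coordinates. If $S$ is the set of positive
coordinates of $\sigma\in\Omega$, then
$$ |\partial S|=p\lfloor n/2\rfloor\lceil n/2\rceil
   +\tfrac12\sqrt{d(1-p)}\Big(\sum_e\xi_e-nH_\xi(\sigma)\Big)~. $$
The theorem therefore follows from the estimate
\begin{equation}\label{eq-goal}
\E\max_{\Omega}H_\xi=P_*+O(d^{-5/9}\log^2d)~,
\end{equation}
because $\sqrt d\cdot d^{-5/9}\log^2d=O(d^{-1/20})$.

As in \cite{CH,DMS}, we compare the weights $\xi$ with Gaussian weights at a
positive temperature. The obstacle to an error below $d^{-1/2}$ is the third
moment of $\xi_e$. Its contribution is controlled by the square of the
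\emph{triple overlap}
$$ R(\sigma^1,\sigma^2,\sigma^3)=\frac1n\sum_{i=1}^n\sigma^1_i\sigma^2_i\sigma^3_i~. $$
We therefore carry out the comparison for three configurations at once, with a
reward for a large triple overlap. A bound on the comparison error then bounds
the triple overlaps, which in turn gives a better bound on the error.

For $0\le s\le1$, let the weights $J_e$ be independent, each having the law
of $\xi_e$ with probability $s$ and the law $\mathcal{N}(0,1/n)$ with
probability $1-s$. For $0\le\lambda\le1$ and $\beta\ge1$ define
$$ W_\lambda(\sigma^1,\sigma^2,\sigma^3)
   =\sum_{a=1}^3\big(H(\sigma^a)-P_*\big)+\lambda R(\sigma^1,\sigma^2,\sigma^3)^2~,$$
$$ f(s,\beta,\lambda)=\frac1{\beta n}\E\log\sum_{\Omega^3}\mathrm{e}^{\beta nW_\lambda}~. $$
We write $\langle\cdot\rangle$ for the average over independent samples from
the measure on $\Omega^3$ proportional to $\mathrm{e}^{\beta nW_\lambda}$. The
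function $\beta\mapsto\beta f$ is convex, with derivative
$\E\langle W_\lambda\rangle$. Hence, for $\beta\ge2$,
\begin{equation}\label{eq-sandwich}
2f(s,\beta,\lambda)-f(s,\beta/2,\lambda)\le\E\langle W_\lambda\rangle
\le\E\max_{\Omega^3}W_\lambda\le f(s,\beta,\lambda)~.
\end{equation}
Since $\E\mathrm{e}^{\pm J_e}\le\mathrm{e}^{1/n}$, Jensen's inequality gives
\begin{equation}\label{eq-crude}
0\le\E\max_\Omega H\le\frac1n\log\sum_\sigma\E\mathrm{e}^{nH(\sigma)}\le2~,
\qquad\text{and so}\qquad f(s,\beta,\lambda)=O(1)~.
\end{equation}

We first show that a small reward has no effect on the Gaussian model. When
$\sigma^1=\sigma^2$ the reward is a weak ferromagnetic interaction, a case
studied by Chen \cite{Chen}.

\begin{claim}\label{cl-gauge}
For $s=0$ we have $\E\max_{\Omega^3}W_{1/72}\le O(\sqrt{\log n/n})$.
\end{claim}

\begin{proof}
For $|h|\le1$, let $Y_h$ be the maximum of $\sum_aH(\sigma^a)+hR$ over all
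triples of vectors in $\{\pm1\}^n$. Let $z_i$ be standard Gaussians,
independent of each other and of $J$, and let $\epsilon_i$ be their signs.
The substitution $\sigma_i^a\mapsto\epsilon_i\sigma_i^a$,
$J_{ij}\mapsto\epsilon_i\epsilon_jJ_{ij}$ preserves each $H(\sigma^a)$ and the
law of $J$. Using this, and then Jensen's inequality in the variables
$|z_i|$, we obtain
\begin{align*}
\E Y_h&=\E\max\Big[\sum_aH(\sigma^a)
   +\frac hn\sum_i\epsilon_i\sigma_i^1\sigma_i^2\sigma_i^3\Big]\\
 &\le\E\max\Big[\sum_aH(\sigma^a)
   +\frac{h\sqrt{\pi/2}}{n}\sum_iz_i\sigma_i^1\sigma_i^2\sigma_i^3\Big]~.
\end{align*}
Put $m=\lceil2h^2n\rceil$. For any two triples,
$(\sigma_i^1\sigma_i^2\sigma_i^3-\tau_i^1\tau_i^2\tau_i^3)^2
\le\sum_a(\sigma_i^a-\tau_i^a)^2$. We apply, conditionally on $J$, the
Sudakov--Fernique inequality for Gaussian processes with a common mean
\cite[Theorem 2.2.3]{AT}. It allows us to replace the last term by
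$\sqrt m\,n^{-3/2}\sum_{a,i}z_i^a\sigma_i^a$, with independent standard
Gaussians $z_i^a$. The three configurations now decouple, and
$$ \E Y_h\le3n^{-3/2}\,\E\max_\sigma\Big[\sum_{i<j}\sqrt nJ_{ij}\sigma_i\sigma_j
   +\sqrt m\sum_iz_i\sigma_i\Big]~. $$
Up to a centered term independent of $\sigma$, the bracket is the quadratic
form with standard Gaussian weights on $n+m$ spins, of which the last $m$ are
fixed to $+1$. Its expected maximum is thus at most
$(n+m)^{3/2}P_{n+m}\le(n+m)^{3/2}P_*$. As $(1+u)^{3/2}\le1+3u$ on $[0,3]$, we
conclude that
$$ \E Y_h\le3P_*+18h^2+9/n~. $$

The variable $Y_h$ is a $3n^{-1/2}$-Lipschitz function of the standard
Gaussians $\sqrt nJ_{ij}$, and is $1$-Lipschitz in $h$. Gaussian concentration
on a grid of mesh $1/n$ gives
$\E\sup_h(Y_h-3P_*-18h^2)\le O(\sqrt{\log n/n})$. Finally, for any given
triple, the choice $h=R/36$ shows that its value of $W_{1/72}$ is at most this
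supremum.
\end{proof}

\begin{lemma}\label{lem-gauss}
For $\beta\ge4$ and $0\le\lambda\le1/144$,
$$ |f(0,\beta,\lambda)|=O\big(\beta^{-5/2}\log^2\beta+n^{-1/4}\big)~. $$
\end{lemma}

\begin{proof}
Since $W_\lambda=\frac12W_{2\lambda}+\frac12W_0$,
$$ f(0,\beta,\lambda)\le\frac12\E\max_{\Omega^3}W_{2\lambda}
   +\frac32\Big(\frac{F_n(\beta/2)}{\beta/2}-P_*\Big)~. $$
The upper bound follows from Claim \ref{cl-gauge} and Proposition
\ref{prop-entropy}.

For the lower bound, use $f(0,\beta,\lambda)\ge3(\E\max_\Omega H-P_*)$. By the
sign symmetry used above, a uniformly chosen maximizer of $H$ on
$\{\pm1\}^n$ is uniformly distributed. Its Hamming distance $r$ from $\Omega$
therefore has $\E r\le\sqrt n$. Changing $r$ coordinates changes $H$ by at
most $2\|J\|\sqrt{r/n}$, where $\|J\|$ is the operator norm of the symmetric
matrix of weights, and $\E\|J\|^2=O(1)$. By Cauchy--Schwarz and
\eqref{eq-rate}, $\E\max_\Omega H\ge P_n-O(n^{-1/4})=P_*-O(n^{-1/4})$.
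\end{proof}

The next lemma bounds the comparison error in terms of $f$ itself.

\begin{lemma}\label{lem-interpolation}
Let $2\le\beta\le\sqrt d$, $0<\lambda'\le1$ and $0\le\lambda\le\lambda'/2$.
Then, for every $s$,
$$ |\partial_sf(s,\beta,\lambda)|\le
   O\Big(\frac{\beta^2}{\lambda'\sqrt d}\Big)
   \big[f(s,\beta,\lambda')-2f(s,\beta,\lambda)+f(s,\beta/2,\lambda)\big]
   +O\Big(\frac{\beta^2}d\Big)~. $$
\end{lemma}

\begin{proof}
For $e=ij$ let $U_e=\sum_{a=1}^3\sigma_i^a\sigma_j^a\in[-3,3]$. Keep all other
weights fixed, and let $\psi_e(y)$ be the value of
$\log\sum_{\Omega^3}\mathrm{e}^{\beta nW_\lambda}$ when $J_e=y$. Then
$\psi_e^{(k)}(y)=\beta^k\kappa_k^e(y)$, where $\kappa^e_k(y)$ is the $k$-th
cumulant of $U_e$ under the corresponding measure. As $|U_e|\le3$, we have
$|\kappa_3^e|\le6\kappa_2^e$ and $|\kappa_4^e|=O(\kappa_2^e)=O(1)$. In
particular,
\begin{equation}\label{eq-stable}
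\mathrm{e}^{-6\beta|y|}\kappa_2^e(0)\le\kappa_2^e(y)\le\mathrm{e}^{6\beta|y|}\kappa_2^e(0)~.
\end{equation}
Differentiating the product measure gives
$\partial_sf=\frac1{\beta n}\sum_e\E[\psi_e(\xi_e)-\psi_e(g_e)]$, where $\xi_e$
and $g_e\sim\mathcal{N}(0,1/n)$ are independent of the other weights. Expand
$\psi_e$ at $0$ to third order. The terms of order at most two cancel. By
\eqref{eq-xi} we have $|\E\xi_e^3|\le1/(n\sqrt d)$, $\E\xi_e^4\le1/(nd)$ and
$\beta|\xi_e|\le1$. Bounding the remainder for $\xi_e$ by \eqref{eq-stable},
and the one for $g_e$ by $|\kappa_4^e|=O(1)$, we get
\begin{equation}\label{eq-taylor}
|\partial_sf|\le O\Big(\frac{\beta^2}{\sqrt d}\Big)
 \Big|\frac1{n^2}\sum_e\E\kappa_3^e(0)\Big|
 +O\Big(\frac{\beta^3}d\Big)\frac1{n^2}\sum_e\E\kappa_2^e(0)
 +O\Big(\frac{\beta^3}n\Big)~.
\end{equation}

Consider the second sum. The weight $J_e$ is centered and independent of the
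functions $\kappa_k^e(\cdot)$. Hence \eqref{eq-crude} and \eqref{eq-stable}
give
\begin{align*}
6\ge\E\Big\langle\sum_aH(\sigma^a)\Big\rangle
 &=\frac1n\sum_e\E\big[J_e\big(\kappa_1^e(J_e)-\kappa_1^e(0)\big)\big]\\
 &\ge\frac\beta n\sum_e\E\big[J_e^2\mathrm{e}^{-6\beta|J_e|}\big]\,\E\kappa_2^e(0)~.
\end{align*}
Since $\beta\le\sqrt d\le\sqrt n$, the factor
$\E[J_e^2\mathrm{e}^{-6\beta|J_e|}]$ is at least a constant times $1/n$. So
$n^{-2}\sum_e\E\kappa_2^e(0)=O(1/\beta)$, and the last two terms of
\eqref{eq-taylor} are $O(\beta^2/d)$.

In the first sum we replace $\kappa_3^e(0)$ by
$$ \kappa_3^e(J_e)=\langle U_e^3\rangle-3\langle U_e^2\rangle\langle U_e\rangle
   +2\langle U_e\rangle^3~. $$
This changes each expectation by $O(\beta\E|J_e|)=O(\beta/\sqrt n)$, and the
total effect on \eqref{eq-taylor} is again $O(\beta^2/d)$. Take three
independent samples from the measure on $\Omega^3$, which give nine
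configurations in all. The displayed expression is a fixed linear combination
of averages $\langle\prod_{a=1}^3\tau_i^a\tau_j^a\rangle$, in which
$\tau^1,\tau^2,\tau^3$ are among the nine, possibly with repetitions. It
vanishes for $i=j$, since $U_{ii}=3$ is constant. Summing over all ordered
pairs $(i,j)$, we find
$$ \Big|\frac1{n^2}\sum_e\E\kappa_3^e(J_e)\Big|=O(Q)~,\qquad
   Q=\max\,\E\big\langle R(\tau^1,\tau^2,\tau^3)^2\big\rangle~, $$
where the maximum is over the $9^3$ choices.

It remains to bound $Q$. Every triple in $\Omega^3$ satisfies
$$ \lambda'R(\tau^1,\tau^2,\tau^3)^2\le\max_{\Omega^3}W_{\lambda'}
   -\sum_a\big(H(\tau^a)-P_*\big)~. $$
As $W_\lambda$ is symmetric in its three arguments, each of the nine
configurations $\tau$ has $\E\langle H(\tau)-P_*\rangle=\frac13\E\langle W_0\rangle$.
Also $W_0=2W_\lambda-W_{2\lambda}\ge2W_\lambda-\max W_{\lambda'}$. Together with
\eqref{eq-sandwich}, these facts give
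$$ \lambda'Q\le2\E\max_{\Omega^3}W_{\lambda'}-2\E\langle W_\lambda\rangle
   \le2\big[f(s,\beta,\lambda')-2f(s,\beta,\lambda)+f(s,\beta/2,\lambda)\big]~, $$
which proves the lemma.
\end{proof}

We can now prove \eqref{eq-goal}. Put $\beta_0=d^{2/9}$. For $0\le j\le10$ let
$\lambda_j=2^{j-10}/144$ and
$$ E_j=\sup\big\{|f(s,\beta,\lambda)|~:~0\le s\le1,~~
   2^{-j-1}\beta_0\le\beta\le\beta_0,~~0\le\lambda\le\lambda_j\big\}~. $$
Note that $\beta_0^{-5/2}=\beta_0^2/d=d^{-5/9}$ and
$\beta_0^2/\sqrt d=d^{-1/18}$. For $j<10$, start from Lemma \ref{lem-gauss} and
integrate Lemma \ref{lem-interpolation} over $s$, with
$\lambda'=\lambda_{j+1}$. This yields
$$ E_j\le O(d^{-5/9}\log^2d)+O(d^{-1/18})\,E_{j+1}~. $$
By \eqref{eq-crude} we have $E_{10}=O(1)$, so ten steps give
$E_0=O(d^{-5/9}\log^2d)$. Finally, \eqref{eq-sandwich} with $s=1$,
$\beta=\beta_0$ and $\lambda=0$ shows that
$|\E\max_\Omega H_\xi-P_*|\le E_0$. This proves \eqref{eq-goal}, and with it
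Theorem \ref{thm-bisection}. \qed

\subsection{Proof of Proposition \ref{prop-entropy}}\label{sec-entropy}

We first state the facts about the Parisi formula that we use. For a
probability measure $\mu$ on $[0,1]$ put $\alpha(t)=\mu([0,t])$ and
$\mu_2=\int t^2\,d\mu(t)$, and let $\Phi$ solve
$$ \Phi_t+\frac{\beta^2}2\big(\Phi_{xx}+\alpha(t)\Phi_x^2\big)=0~,\qquad
   \Phi(1,x)=\log(2\cosh x)~. $$
The function $\Phi$ is even and convex in $x$, and its derivatives in $x$ are
bounded. With $B$ a standard Brownian motion, define
$$ dX_t=\beta^2\alpha(t)\Phi_x(t,X_t)\,dt+\beta\,dB_t~,\qquad X_0=0~, $$
and put $u_t=\Phi_x(t,X_t)$, $w_t=\Phi_{xx}(t,X_t)$ and $\gamma(t)=\E u_t^2$.
It\^o's formula applies to $\Phi$ and its derivatives in $x$, and gives (see
\cite{AC,JT})
\begin{equation}\label{eq-ito}
du_t=\beta w_t\,dB_t~,\qquad
dw_t=-\beta^2\alpha(t)w_t^2\,dt+\beta\Phi_{xxx}(t,X_t)\,dB_t~.
\end{equation}
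Let $\mu$ be the Parisi measure, that is, the minimizer of
$\Phi(0,0)-\frac{\beta^2}{4}(1-\mu_2)$. The Parisi formula \cite{Talagrand} and
the formula for its derivative \cite{Panchenko} state that
\begin{equation}\label{eq-parisi}
F(\beta)=\Phi(0,0)-\frac{\beta^2}4(1-\mu_2)~,\qquad
F'(\beta)=\frac\beta2(1-\mu_2)~.
\end{equation}
By the optimality conditions of Jagannath and Tobasco
\cite[Proposition 1.1]{JT}, the function
$r\mapsto\int_r^1(\gamma(t)-t)\,dt$ is constant on $\supp\mu$, and
\begin{equation}\label{eq-opt}
\gamma(r)=r~,\qquad\beta^2\E w_r^2\le1\qquad\text{for all }r\in\supp\mu~.
\end{equation}

Let $q=\max\supp\mu$. Since $\alpha=1$ on $[q,1]$, we have
$\Phi(q,x)=\log(2\cosh x)+\beta^2(1-q)/2$. Thus $u_q=\tanh X_q$ and
$w_q=\sech^2X_q$, and \eqref{eq-opt} gives
\begin{equation}\label{eq-sech}
\E\sech^4X_q\le\beta^{-2}~,\qquad1-q=\E\sech^2X_q\le\beta^{-1}\le\tfrac12~.
\end{equation}

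The following identity is the expression of Thouless, Anderson and Palmer
\cite{TAP} for the entropy. We include its derivation.

\begin{claim}\label{cl-tap}
With $\chi(x)=\log(2\cosh x)-x\tanh x$,
$$ F(\beta)-\beta F'(\beta)=\E\chi(X_q)-\frac{\beta^2}4(1-q)^2~. $$
\end{claim}

\begin{proof}
By Fubini's theorem and the optimality conditions,
$$\int_0^q\alpha(t)(\gamma(t)-t)\,dt=\int\!\!\int_r^q(\gamma(t)-t)\,dt\,d\mu(r)=0~.$$
Hence It\^o's formula gives
\begin{equation}\label{eq-A}
\E\Phi(q,X_q)-\Phi(0,0)=\frac{\beta^2}2\int_0^q\alpha(t)\gamma(t)\,dt
=\frac{\beta^2}4(q^2-\mu_2)~.
\end{equation}
By \eqref{eq-ito}, $\gamma'(t)=\beta^2\E w_t^2$ and
$\E w_t=1-q+\int_t^q\alpha\,d\gamma$ for $t\le q$. Integrating by parts and
using \eqref{eq-opt}, we obtain
$\E w_t+\alpha(t)\gamma(t)=1-\int_{(t,q]}r\,d\mu(r)$. It\^o's formula for the
product $X_tu_t$ now gives
\begin{equation}\label{eq-B}
\E[X_q\tanh X_q]=\beta^2\int_0^q\big(\alpha(t)\gamma(t)+\E w_t\big)\,dt
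=\beta^2(q-\mu_2)~.
\end{equation}
By \eqref{eq-parisi} and \eqref{eq-A},
$F-\beta F'=\E\log(2\cosh X_q)+\beta^2\big(\mu_2-(1+q)^2/4\big)$. Eliminating
$\mu_2$ by \eqref{eq-B} proves the claim.
\end{proof}

The drift of $X_t$ has the sign of $X_t$. By Tanaka's formula,
$|X_q|\ge|X_q|-|X_t|\ge\beta(B'_q-B'_t)$ for all $t\le q$, where
$B'=\int\operatorname{sgn}(X)\,dB$ is a Brownian motion. The maximum of the
right side over $t$ is distributed as $\beta|B_q|$. Since $q\ge1/2$, it follows
that $\Pr[|X_q|\le L]\le2L/\beta$ for every $L>0$.

We have $\chi(x)\le(1+2|x|)\mathrm{e}^{-2|x|}$, a decreasing function of $|x|$,
and $\mathrm{e}^{-2|x|}\le\sech^2x$. Take $L=\log\beta$, and split according to
whether $|X_q|\le L$. Cauchy--Schwarz and \eqref{eq-sech} give
$$ \E\chi(X_q)\le(1+2L)\Big(\sqrt{\E\sech^4X_q\cdot\Pr[|X_q|\le L]}
   +\mathrm{e}^{-2L}\Big)=O(\beta^{-3/2}\log^2\beta)~. $$
By Claim \ref{cl-tap},
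$-(F(\beta)/\beta)'=\beta^{-2}(F-\beta F')\le O(\beta^{-7/2}\log^2\beta)$.
Integrating from $\beta$ to $\infty$ proves the proposition. \qed

\section{The behavior of $i(G)$ in the critical window}\label{sec-window}

\subsection{Proof of Theorem \ref{thm-window}}

By Theorem \ref{thm-formula}, we may assume that at all times $i=\delta$ if and
only if $\delta\le b$. Apply Theorem \ref{thm-bisection} and Chebyshev's
inequality on a grid of mesh $1/\log n$. Since $b(G_d)$ is nondecreasing in
$d$, with high probability
\begin{equation}\label{eq-uniform}
b(G_d)=\phi(d)+o(1)\qquad\text{uniformly for }0.7\log n\le d\le6001\log n~.
\end{equation}
In the same way, $G_d$ has $n(d+o(1))/2$ edges uniformly in this range. This
lets us pass between the parameters $d$ and $t$.

We next estimate the expected number $\rho(d,j)$ of vertices of degree $j$ in
$G_d$, for $d$ in the same range and $j=\phi(d)+O(1)$. Write
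$j=\frac d2(1+z)$, so that $z=-2P_*/\sqrt d+O(1/d)$. Then
$$ j+j\log(d/j)=j\log2+\frac d2-\frac{dz^2}4+o(1)=j\log2+\frac d2-P_*^2+o(1)~. $$
Since $\rho(d,j)=(1+o(1))n\mathrm{e}^{-d}d^j/j!$, Stirling's formula gives,
uniformly,
\begin{equation}\label{eq-rho}
\rho(d,j)=(1+o(1))\,2^{j-\phi(d)}\Lambda(d)~,\qquad N(d,j)=(2+o(1))\rho(d,j)~,
\end{equation}
where
$$ \Lambda(d)=\frac{n}{\sqrt{\pi d}}
   \exp\Big(-\frac d{C_*}-P_*(\log2)\sqrt d-P_*^2\Big)~. $$
The second estimate in \eqref{eq-rho} holds because $\rho(d,k-1)/\rho(d,k)$ is
increasing in $k$, and equals $\frac12+o(1)$ for $k=\phi(d)+O(1)$. From
\eqref{eq-dstar} we get
$\sqrt{d_*}=\sqrt{C_*\log n}-\frac12C_*P_*\log2+o(1)$, and substitution shows
that
\begin{equation}\label{eq-Lambda}
\Lambda(d_*+x)=(1+o(1))\,\mathrm{e}^{-x/C_*}\qquad\text{for bounded }x~.
\end{equation}
Note also that $(\log\Lambda)'\le-1/C_*$ everywhere.

\medskip\noindent\textbf{Proof of (i).}
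Fix a positive integer $m_0$. Let $d=d_*-m\ge0.8\log n$, where $m\ge m_0$ is an
integer. By \eqref{eq-second} and \eqref{eq-rho}, we have
$\delta(G_d)\le\phi(d)-1$ except with probability
$O(\mathrm{e}^{-m/C_*}+\log n/n)$. As $\phi'\le\frac12$, this inequality and
\eqref{eq-uniform} imply that $\delta<b$ throughout $[d-1,d]$. Sum over $m$, and
recall that $i=\delta=0$ up to $d=0.9\log n$. It follows that $i=\delta$ for
all $d\le d_*-m_0$, except with probability $O(\mathrm{e}^{-m_0/C_*})+o(1)$.

Similarly, let $d=d_*+m\le6000\log n$. By Markov's inequality and
\eqref{eq-rho}, we have $\delta(G_d)\ge\phi(d)+1$ except with probability
$O(\mathrm{e}^{-m/C_*})$, and then $\delta>b$ throughout $[d,d+1]$. Together
with \eqref{eq-late}, this shows that $i<\delta$ for all $d\ge d_*+m_0$, except
with probability $O(\mathrm{e}^{-m_0/C_*})+o(1)$. Part (i) follows.

\medskip
For the remaining parts let $j_0=\lfloor\phi(d_*)\rfloor$. By compactness, it
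suffices to prove them along subsequences on which $\phi(d_*)-j_0$ converges to
some $\theta\in[0,1]$. We fix such a subsequence.

Consider the following system of particles on $\mathbb{Z}$. At time $x$ the
numbers of particles at the sites $j$ are independent Poisson variables with
means
\begin{equation}\label{eq-means}
\nu_x(j)=2^{j-\theta}\mathrm{e}^{-x/2}=2^{j-(\theta+x/2)}\mathrm{e}^{-x/C_*}~,
\end{equation}
and each particle, independently, jumps up by $1$ at rate $1$. This
description is consistent over all starting times, because
$\sum_{k\ge0}\nu_x(j-k)\mathrm{e}^{-y}y^k/k!=\nu_{x+y}(j)$. Let $\M(x)$ be the
lowest occupied site at time $x$. It is almost surely finite, and almost surely
does not jump at any given time.

\begin{proposition}\label{prop-limit}
On each fixed interval $x_0\le x\le x_1$, the process
$\delta(G_{d_*+x})-j_0$ converges in total variation to $\M(x)$, and
$b(G_{d_*+x})-j_0$ converges uniformly in probability to $\theta+x/2$.
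Consequently, the process $i(G_{d_*+x})-j_0$ converges in distribution to
$$ \min\{\M(x),\,\theta+x/2\}~. $$
\end{proposition}

We prove this in Section \ref{sec-limit}, and first finish the proof of the
theorem.

\medskip\noindent\textbf{Proof of (ii).}
Here $\theta+x/2$ is not an integer, and $\vartheta$ converges to its fractional
part. In both models, the probability in question tends to
$$ \Pr[\M(x)\le\theta+x/2]=1-\exp\Big(-\sum_{j\le\theta+x/2}\nu_x(j)\Big)~. $$
By \eqref{eq-means}, the sum equals
$2^{1-\vartheta}\mathrm{e}^{-x/C_*}+o(1)$.

\medskip\noindent\textbf{Proof of (iii).}
Let $\Pi$ be a Poisson process of rate $1$, and let $u>0$. The process
$Z_y=u+\Pi(y)-y/2$ tends to $+\infty$ and has no downward jumps, and
$\zeta^{Z_y}$ is a martingale by the definition of $\zeta$. By optional
stopping, $Z$ reaches $0$ with probability $\zeta^u$. Hence, for any real $a$,
the number of particles that are on or below the line $a+y/2$ at some time
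$y\ge x$ is Poisson, and
$$ \Psi(a,x):=\Pr[\M(y)>a+y/2\text{ for all }y\ge x]
   =\exp\Big(-\sum_j\nu_x(j)\min\{1,\zeta^{j-a-x/2}\}\Big)~. $$
Since $2\zeta<1$, the function $\Psi$ is continuous.

Fix $\epsilon>0$. Apply Proposition \ref{prop-limit} on $[x-\epsilon,x_1]$, use
part (i) for the times after $x_1$, and let $x_1\to\infty$. This shows that
every limit point of $\Pr[T_+\le t_x]$ lies between
$\Psi(\theta+\epsilon,x-\epsilon)$ and $\Psi(\theta-\epsilon,x+\epsilon)$. The
probability therefore tends to $\Psi(\theta,x)$. If $v$ is the fractional part
of $\theta+x/2$, then \eqref{eq-means} gives
\begin{align*}
-\log\Psi(\theta,x)
 &=\mathrm{e}^{-x/C_*}\Big(\sum_{k\le0}2^{k-v}+\sum_{k\ge1}(2\zeta)^{k-v}\Big)\\
 &=\mathrm{e}^{-x/C_*}\Big(2^{1-v}+\frac{(2\zeta)^{1-v}}{1-2\zeta}\Big)~.
\end{align*}
The last expression has the same value at $v=0$ and at $v=1$. As
$\vartheta\to v$ modulo $1$, we may replace $v$ by $\vartheta$ at a cost of
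$o(1)$.

\medskip\noindent\textbf{Proof of (iv).}
Let $s_j=2(j-\theta)$ be the time at which the line $\theta+x/2$ reaches $j$.
The following event has positive probability. At time $s_0$ there is exactly
one particle on the sites up to $k+1$, and it is at $0$. During
$[s_0,s_{k+1}]$ it jumps once in each interval $(s_j+\frac23,s_j+\frac43)$,
$0\le j\le k$, and at no other time. On this event, for each $0\le j\le k$, the
process $\M$ is $\frac16$ below the line at time $s_j+\frac13$ and $\frac16$
above it at time $s_j+\frac53$. Part (iv) now follows from Proposition
\ref{prop-limit}. \qed

\subsection{Proof of Proposition \ref{prop-limit}}\label{sec-limit}

The statement about $b$ follows from \eqref{eq-uniform}, since
$\phi(d_*+x)=\phi(d_*)+x/2+o(1)$. The statement about $i$ follows from the
other two and Theorem \ref{thm-formula}. It remains to treat $\delta$.

Let $d_0=d_*+x_0$, and let $Y_j$ be the number of vertices of degree $j_0+j$ in
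$G_{d_0}$. By \eqref{eq-rho} and \eqref{eq-Lambda}, $\E Y_j\to\nu_{x_0}(j)$ for
each fixed $j$. Prescribe degrees $j_0+O(1)$ for a fixed number $r$ of
vertices. Their numbers of neighbors among the other $n-r$ vertices are
independent binomial variables. An edge among the $r$ vertices is present with
probability $o(1)$, and such edges change the conditional probability of the
prescribed degrees by a bounded factor. The joint probability is thus
asymptotic to the product of the individual ones. By the method of factorial
moments, any finitely many of the $Y_j$ converge to independent Poisson
variables. Moreover, \eqref{eq-rho} gives
$\limsup_n\E\sum_{j<-L}Y_j=O(2^{-L})$. Hence, for each fixed $L$, the whole
vector $(Y_j)_{j\le L}$ converges in total variation to the vector of particle
counts at time $x_0$.

Condition on $G_{d_0}$, and mark the vertices of degree at most $j_0+L$. Their
number is bounded in probability, so with high probability no edge between two
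of them arrives during $[x_0,x_1]$. Each marked vertex has $n-O(\log n)$
missing edges to unmarked vertices. These edges arrive in the interval
independently, with probability $(x_1-x_0)/(n-d_0)$ each, and at uniformly
distributed times. So, up to total variation distance $o(1)$, the degrees of
the marked vertices grow as independent Poisson processes of rate $1$.

These degrees determine $\min\{\delta(G_{d_*+x})-j_0,\,L+1\}$, which therefore
converges in total variation to $\min\{\M(x),L+1\}$. Both untruncated processes
are nondecreasing, and $\Pr[\M(x_1)>L]\to0$ as $L\to\infty$, so the truncation
can be removed. \qed

\section{Concluding remarks}

The formula in Theorem \ref{thm-window}(ii) shows that the probability of the
event $i=\delta$ is not monotone in the edge density. It decreases while
$\phi(d_*+x)$ moves between two consecutive integers, and rises abruptly each
time $\phi(d_*+x)$ passes an integer. Our estimates do not resolve the shape of
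these rises, which take $o(n)$ steps and depend on the fluctuations of the
minimum bisection.

The proof of \eqref{eq-goal} uses only that the weights are independent,
identically distributed and satisfy \eqref{eq-xi}. Applied to $-\xi$, it shows
that the maximum bisection of $\mathcal{G}(n,d/n)$ has expected size
$n(d/4+P_*\sqrt d/2+O(d^{-1/20}))$ for $1\le d\le\log^2n$. We have not optimized
the exponent $1/20$, and it would be interesting to determine the true order of
$\E\,b(G)-\phi(d)$. Another question is whether the error also tends to zero for
random $d$-regular graphs, where the same two leading terms were found in
\cite{DMS}.

\begin{thebibliography}{99}

\bibitem{Abiad}
A. Abiad, N. van de Berg, E. Juliano, H. Reijnders, R. Simoens, T. van Veluw and
J. Wittebol, The edge-isoperimetric number of graphs and their powers,
arXiv:2601.17519 (2026).

\bibitem{AT}
R.J. Adler and J.E. Taylor, Random Fields and Geometry, Springer, New York, 2007.

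\bibitem{AL}
P.M. Aronow and P. Lopatto, Quantitative Parisi formulas and fluctuations in the
Sherrington--Kirkpatrick model, arXiv:2609.09103 (2026).

\bibitem{AC}
A. Auffinger and W.-K. Chen, The Parisi formula has a unique minimizer, Comm.
Math. Phys. 335 (2015), 1429--1444.

\bibitem{BHKL}
I. Benjamini, S. Haber, M. Krivelevich and E. Lubetzky, The isoperimetric
constant of the random graph process, Random Structures and Algorithms 32
(2008), 101--114.

\bibitem{CH}
P. Carmona and Y. Hu, Universality in Sherrington--Kirkpatrick's spin glass
model, Ann. Inst. H. Poincar\'e Probab. Statist. 42 (2006), 215--222.

\bibitem{Chen}
W.-K. Chen, On the mixed even-spin Sherrington--Kirkpatrick model with
ferromagnetic interaction, Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014),
63--83.

\bibitem{DMS}
A. Dembo, A. Montanari and S. Sen, Extremal cuts of sparse random graphs, Ann.
Probab. 45 (2017), 1190--1217.

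\bibitem{GPS}
P. Gao, X. P\'erez-Gim\'enez and C.M. Sato, Arboricity and spanning-tree packing
in random graphs with an application to load balancing, arXiv:1303.3881 (2013).

\bibitem{GT}
F. Guerra and F.L. Toninelli, The thermodynamic limit in mean field spin glass
models, Comm. Math. Phys. 230 (2002), 71--79.

\bibitem{JT}
A. Jagannath and I. Tobasco, Some properties of the phase diagram for mixed
$p$-spin glasses, Probab. Theory Related Fields 167 (2017), 615--672.

\bibitem{Panchenko}
D. Panchenko, On differentiability of the Parisi formula, Electron. Commun.
Probab. 13 (2008), 241--247.

\bibitem{PP}
Y. Peled and N. Peleg, On the rigidity of random graphs in high-dimensional
spaces, arXiv:2412.13127 (2024).

\bibitem{Talagrand}
M. Talagrand, The Parisi formula, Ann. of Math. 163 (2006), 221--263.

\bibitem{TAP}
D.J. Thouless, P.W. Anderson and R.G. Palmer, Solution of `Solvable model of a
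spin glass', Phil. Mag. 35 (1977), 593--601.

\end{thebibliography}
\end{document}
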